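\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
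\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Sub-eigencones and Schuster's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the semisimple subgroups of a complex simple group which induce sub-eigencones: they are those whose weights on the ambient Lie algebra are multiples of their roots. Using this, we decide every case of Schuster's conjecture for inner automorphisms of $E_6$, $E_7$ and $E_8$, and find that it fails in exactly four of them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article determines when the additive eigenvalue problem for a subgroup $H$ of a complex simple group $G$ is a linear slice of the same problem for $G$.

Horn's problem asks for the possible spectra of $n$ Hermitian matrices with sum zero. It makes sense for any semisimple group $G$, and its solutions form a polyhedral cone $\Gamma_n(G)$, the \textit{eigencone}. Up to dilation, this cone also tells us which tensor products of irreducible representations have invariants. We refer to \cite{Kum} for a survey.

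A solution for $H$ is a solution for $G$, but the converse rarely holds. Belkale--Kumar \cite{BK10} discovered that it does hold for $\Sp_{2m}\subset \SL_{2m}$ and $\SO_{2m+1}\subset \SL_{2m+1}$. Braley \cite{Bra} and Lee \cite{Lee} treated the fixed groups of the remaining diagram automorphisms. Schuster \cite{Sch} found more examples in types $B$, $C$, $D$, $G_2$ and $F_4$. He proposed a general conjecture, which he left open for inner automorphisms of $E_6$, $E_7$ and $E_8$.

We now state our results, and then describe how the method differs from earlier ones.

\subsection{Main results}

Let $G$ be a connected simple complex group and $H\subset G$ a nontrivial connected semisimple subgroup. Choose real Cartan subspaces $\fs\subset\ft$ for $H$ and $G$, with closed Weyl chambers $\fs_+$ and $\ft_+$, and a compatible maximal compact subgroup $K\subset G$. For $n\ge3$ put
\[
\Gamma_n(G)=\Big\{(z_1,\dots,z_n)\in\ft_+^n : \sum_i \Ad(k_i)z_i=0 \text{ for some } k_1,\dots,k_n\in K\Big\},
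\]
and define $\Gamma_n(H)\subset\fs_+^n$ in the same way. Taking dominant conjugates gives a piecewise linear map
\[
\phi:\fs_+\to\ft_+,
\]
which we apply to tuples entry by entry. In the terminology of \cite{Sch}, the subgroup $H$ is \textit{strongly functorial} if $\phi^{-1}(\Gamma_n(G))=\Gamma_n(H)$. It \textit{induces a sub-eigencone} if, in addition, $\phi$ preserves distances.

Call a representation of $H$ \textit{root-graded} if each of its weights is a real multiple of a root of $H$.\footnote{The name comes from the theory of Lie algebras graded by root systems, see \cite{BM}, \cite{Ner}. We use no results from that theory.} Our first theorem says that this condition accounts for all sub-eigencones, and that every sub-eigencone is a linear retract.

\begin{theorem}[Lemma \ref{lem:linear}, Proposition \ref{p:necessity}, Proposition \ref{p:sufficiency}]
\label{t:main}
For each $n\ge3$ the following are equivalent.
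\begin{enumerate}
\item The Lie algebra $\fg$ of $G$ is a root-graded representation of $H$.
\item The map $\phi$ preserves distances.
\item The subgroup $H$ induces a sub-eigencone.
\item There is a linear map $\pi:\ft\to\fs$ with $\pi\circ\phi=\mathrm{id}$ and $\pi(\Gamma_n(G))=\Gamma_n(H)$.
\end{enumerate}
When they hold, we may choose $\ft_+\supset\fs_+$ and take $\pi$ to be the orthogonal projection.
\end{theorem}

Schuster's conjecture concerns subgroups for which $\phi$ need not be linear. Call $x\in\fs_+$ a \textit{fold} if $\phi^{-1}(\phi(x))=\{x\}$.\footnote{In \cite[Section 1.2]{Sch} the folds are written as a subset of $\Gamma_n(H)$, where the conjecture would be vacuous. We apply the same definition on all of $\fs_+^n$. This is the reading which produces the examples of that paper.}

\begin{conjecture}[{\cite[Conjecture 1.7]{Sch}}]
\label{conj:schuster}
Let $G$ be simply connected, and let $M$ be the fixed group of an automorphism of $G$. Suppose that $M$ is semisimple, and that $H$ is a simple factor of $M$ whose highest root is the highest root of $G$. If $x=(x_1,\dots,x_n)$ is a tuple of folds, then
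\[
x\in\Gamma_n(H)\iff\phi(x)\in\Gamma_n(G).
\]
\end{conjecture}

In type $E$ all roots are conjugate, so for an inner automorphism every simple factor of $M$ satisfies the hypothesis on highest roots after conjugation.

\begin{theorem}[Proposition \ref{p:true_cases}, Proposition \ref{p:false_cases}]
\label{t:schuster}
Let $G$ be of type $E_6$, $E_7$ or $E_8$, let the automorphism be inner, and let $n\ge3$. Then Conjecture \ref{conj:schuster} is false in the four cases
\[
\begin{array}{c|cccc}
G & E_6 & E_7 & E_8 & E_8\\ \hline
M & A_5A_1 & D_6A_1 & E_7A_1 & A_5A_2A_1\\
H & A_5 & D_6 & E_7 & A_5
\end{array}
\]
and true in all others.
\end{theorem}

\subsection{Comparison with Belkale--Kumar and Schuster}

The inequalities of $\Gamma_n(H)$ come from intersections of Schubert varieties \cite{Kly}, \cite{BS}, \cite{BK06}. As in \cite{BK10} and \cite{Sch}, we prove strong functoriality by lifting such intersections from a flag variety of $H$ to one of $G$. The earlier proofs treat one family of subgroups at a time. A uniform proof meets two obstacles.

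\subsubsection{Translation by $H$ need not give proper intersections.}

Belkale--Kumar move Schubert varieties of a Grassmannian into proper position using only the symplectic or the odd orthogonal group. Schuster observes that the analogous statement already fails for his subgroups in type $C$.

We work instead in a single tangent space, singled out by an actual solution
\[
A_1+\dots+A_n=0
\]
on a facet of $\Gamma_n(H)$. The conormal spaces of the Schubert cells are then the negative subspaces of Hermitian operators with sum zero, so they automatically span the cotangent space. Transversality becomes the vanishing of one integer, which we call the \textit{defect}. It is defined for every root-graded representation, and it is additive.

\subsubsection{No representation sees only the long roots.}

The defect of the adjoint representation of $H$ is zero. This is a form of the Levi-movability condition of \cite{BK06}. When there are two root lengths, we need the long and the short roots to contribute zero separately, since they occur in $\fg$ with different multiplicities.

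The short roots are the nonzero weights of the quasi-minuscule representation, which makes their contribution nonnegative. There is no such representation for the long roots. We use the quasi-minuscule representation of the Langlands dual group, which has the same eigencone by a theorem of Kapovich--Leeb--Millson.

\subsection{Strategy of the argument}

The equivalence of (1) and (2) in Theorem \ref{t:main} is elementary, and (3) contains (2) by definition. Moreover (2) and (4) together give (3). The remaining work divides as follows.

\begin{itemize}
\item Assume (4). Lidskii's inequality constrains the transpose of $\pi$, and the simplicity of $\fg$ then rules out weights which are not multiples of roots. This is Section \ref{sec:necessity}.
\item Assume (1). We must lift each facet inequality of $\Gamma_n(H)$ to $\Gamma_n(G)$. Section \ref{sec:outline} reduces this to the vanishing of the defect of $\fg$, which is proved in Section \ref{sec:defect}.
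\item Let $H$ be as in Theorem \ref{t:schuster}. There are two possibilities, both treated in Section \ref{sec:folds}.
\begin{itemize}
\item All folds lie in a subgroup to which Theorem \ref{t:main} applies, or the only fold is zero. Then the conjecture holds.
\item Otherwise we perturb one triangle in a subsystem of type $D_4$ and obtain a counterexample.
\end{itemize}
\end{itemize}

Sections \ref{sec:notation} and \ref{sec:eigencone} contain notation and the two theorems on eigencones that the proofs rely on. Section \ref{sec:recovering} recovers the known sub-eigencones and lists further ones.

\section{Notation}
\label{sec:notation}

All groups are connected and complex unless they are said to be compact. The integer $n\ge3$ is fixed.

\begin{itemize}
\item Let $G$ be simple and let $H\subset G$ be nontrivial and semisimple, with Lie algebras $\fg$ and $\fh$. Choose maximal compact subgroups $K\subset G$ and $K_H=K\cap H$ of $H$.
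\item An element of $\fg$ is \textit{Hermitian} if it lies in $\sqrt{-1}\Lie K$. Let $v\mapsto v^*$ be the antilinear map of $\fg$ fixing the Hermitian elements.
\item Let $(\ ,\ )$ be a positive multiple of the Killing form of $\fg$, and put $\langle v,v'\rangle=(v,v'^*)$. Every representation is given an inner product $\langle\ ,\ \rangle$ for which Hermitian elements are self-adjoint.
\item Let $\fs\subset\ft$ be maximal abelian subspaces of the Hermitian elements of $\fh$ and $\fg$. Let $\Phi_H$ and $\Phi$ be the root systems, $W_H$ and $W$ the Weyl groups, and $\fs_+$ and $\ft_+$ closed Weyl chambers.
\item For $\alpha\in\Phi$ write $\bar\alpha=\alpha|_{\fs}$. The nonzero $\bar\alpha$ are the nonzero weights of $H$ on $\fg$.
\item For a Hermitian $A\in\fg$, let $\sigma_G(A)\in\ft_+$ be its dominant $K$-conjugate. Define $\sigma_H$ similarly. Thus $\phi=\sigma_G|_{\fs_+}$.
\item If $A$ and $E$ are commuting Hermitian elements and $V$ is a representation, then $V[E>0]$, $V[E>0,A<0]$, and so on, denote the sums of the joint eigenspaces on which the stated conditions hold.
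\end{itemize}

The \textit{quasi-minuscule representation} of a simple Lie algebra is the one whose highest weight is the dominant short root. Its nonzero weights are the short roots, each with multiplicity one. If there is only one root length, we regard all roots as short.

\section{The eigencone}
\label{sec:eigencone}

This section collects the input from the literature, and settles the equivalence of (1) and (2).

\begin{theorem}[{see \cite{BS}, \cite{Kum}, \cite[Section 2.1]{Sch}}]
\label{t:convex}
For $H$ semisimple and $n\ge3$, the set $\Gamma_n(H)$ is a closed convex polyhedral cone with nonempty interior in $\fs^n$.
\end{theorem}

Let $H^\vee$ be a semisimple group whose root system is dual to that of $H$. We use $(\ ,\ )$ to identify its Cartan subspace with $\fs$, and we extend $(\ ,\ )|_{\fs}$ to an invariant form on its Lie algebra. The roots of $H^\vee$ are positive multiples of the roots of $H$, with long and short interchanged.

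\begin{theorem}[{\cite{KLM1}, \cite[Theorem 1.3]{KLM2}}]
\label{t:KLM}
The eigencone of a semisimple group depends only on the action of the Weyl group on the Cartan subspace. In particular $\Gamma_n(H^\vee)=\Gamma_n(H)$.
\end{theorem}

\begin{definition}
A facet $F$ of $\Gamma_n(H)$ is \textit{regular} if it meets the interior of $\fs_+^n$. A \textit{normal} of $F$ is a nonzero $(\eta_1,\dots,\eta_n)\in\fs^n$ such that
\begin{equation}
\label{eq:facet}
\sum_{i=1}^n(\eta_i,y_i)\ge0\qquad\text{for all } y\in\Gamma_n(H),
\end{equation}
with equality on $F$.
\end{definition}

By Theorem \ref{t:convex}, the inequalities \eqref{eq:facet} of the regular facets cut out $\Gamma_n(H)$ inside $\fs_+^n$.

\begin{lemma}
\label{lem:linear}
The following are equivalent: $\fg$ is root-graded; $\fs_+$ lies in a closed Weyl chamber of $G$; $\phi$ preserves distances.
\end{lemma}

\begin{proof}
A linear form on $\fs$ is a multiple of a root if and only if it changes sign on no Weyl chamber of $H$. The weights of $\fg$ are stable under $W_H$. So $\fg$ is root-graded if and only if no root of $G$ changes sign on $\fs_+$, which is the second condition.

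If the second condition holds, then $\phi$ is the restriction of an element of $W$, so it preserves distances. Conversely, suppose $\phi$ preserves distances. It also preserves norms, hence inner products. For $x,y\in\fs_+$ and $\alpha\in\Phi$, Lemma \ref{lem:calculus}(1) gives
\[
(x,s_\alpha y)\le(\phi(x),\phi(y))=(x,y).
\]
This says that $\alpha(x)\alpha(y)\ge0$.
\end{proof}

\section{Necessity of the grading}
\label{sec:necessity}

Here we show that (4) implies (1).

\begin{proposition}
\label{p:necessity}
Let $\pi:\ft\to\fs$ be linear, with $\pi\circ\phi=\mathrm{id}$ and $\pi(\Gamma_n(G))\subset\Gamma_n(H)$. Then $\fg$ is root-graded.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}
\label{eq:majorization}
(x,\pi(wy))\le(\sigma_H(x),\sigma_H(y))\qquad\text{for all } x,y\in\fs,\ w\in W.
\end{equation}
Choose $a\in\ft_+$ so far from the walls that $b=a+wy$ lies in $\ft_+$. The tuples
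\[
(b,\sigma_G(-b),0,\dots,0)\qquad\text{and}\qquad(a,\sigma_G(y),\sigma_G(-b),0,\dots,0)
\]
belong to $\Gamma_n(G)$. Applying $\pi$ to the first gives $\pi b\in\fs_+$ and $\pi\sigma_G(-b)=\sigma_H(-\pi b)$. We also have $\pi\sigma_G(y)=\pi\phi(\sigma_H(y))=\sigma_H(y)$. So applying $\pi$ to the second gives Hermitian $A,B\in\fh$ with
\[
\sigma_H(A)=\pi a,\qquad\sigma_H(B)=\sigma_H(y),\qquad\sigma_H(A+B)=\pi b.
\]
Since $\pi(wy)=\pi b-\pi a$, the claim follows from Lemma \ref{lem:calculus}(3).

On some nonempty open subset of $\fs_+$, the map $\phi$ agrees with an element $w_1\in W$. By linearity $\pi w_1$ is the identity on all of $\fs$. Let $W_0\subset W$ be generated by the reflections $s_\alpha$ with $\bar\alpha=0$. Let $\ell:\fs\to\ft$ be the transpose of
\[
\frac1{|W_0|}\sum_{v\in W_0}\pi w_1v.
\]
Then $(\ell x,y)=(x,y)$ for $x,y\in\fs$, and $\alpha\circ\ell=0$ whenever $\bar\alpha=0$. If $x$ and $y$ lie in a common closed chamber of $H$, then \eqref{eq:majorization} gives $(\ell x,s_\alpha y)\le(x,y)=(\ell x,y)$. In other words,
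\begin{equation}
\label{eq:signs}
\alpha(\ell x)\,\bar\alpha(y)\ge0\qquad\text{for all }\alpha\in\Phi.
\end{equation}

Let $S=\{\alpha\in\Phi:\alpha\circ\ell\ne0\}$. This set is nonempty because $\ell\ne0$. Let $\alpha\in S$. Taking $x=y$ in \eqref{eq:signs}, we see that the nonzero linear forms $\alpha\circ\ell$ and $\bar\alpha$ are positive multiples of each other. Then \eqref{eq:signs} shows that $\bar\alpha$ changes sign on no chamber of $H$. So $\bar\alpha$ is a multiple of a root.

Suppose now that $\beta\in\Phi$ and that $\bar\beta$ is not a multiple of a root of $H$. Then $\pm\beta\notin S$. If $\alpha\in S$ and $\alpha+\beta$ were a root, then $(\alpha+\beta)\circ\ell=\alpha\circ\ell$. This would make $\bar\alpha+\bar\beta$ proportional to $\bar\alpha$, contrary to the choice of $\beta$. Hence the root space $\fg_\beta$ commutes with $\fg_\alpha$ for all $\alpha\in S$.

The subalgebra generated by these $\fg_\alpha$ is normalized by the centralizer of $\ell(\fs)$, which contains $\ft$ and all the other root spaces. It is therefore a nonzero ideal, so it equals $\fg$. Thus $\fg_\beta$ is central, a contradiction.
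\end{proof}

\section{Outline of the main implication}
\label{sec:outline}

We turn to the implication from (1) to (4). By Lemma \ref{lem:linear} we may choose $\ft_+\supset\fs_+$, so that $\phi$ is the inclusion.

\begin{proposition}
\label{p:sufficiency}
Suppose that $\fg$ is root-graded and $\fs_+\subset\ft_+$. Then the orthogonal projection $\pi:\ft\to\fs$ satisfies $\pi(\Gamma_n(G))=\Gamma_n(H)$.
\end{proposition}

The proof has two ingredients. The first involves only $H$, and is established in Section \ref{sec:defect}.

\begin{proposition}
\label{p:direct_sum}
Let $F$ be a regular facet of $\Gamma_n(H)$ with normal $(\eta_i)$, and let $y\in F$ be interior to $\fs_+^n$. There are Hermitian $E,A_1,\dots,A_n\in\fh$ and $k_1,\dots,k_n\in K_H$ with
\[
A_i=\Ad(k_i)y_i,\qquad E=\Ad(k_i)\eta_i,
\]
such that every root-graded representation $V$ satisfies
\[
V[E>0]=\bigoplus_{i=1}^nV[E>0,A_i<0].
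\]
\end{proposition}

\subsection{From transversality to inequalities}

The second ingredient involves only $G$. It is the usual passage from Schubert calculus to eigenvalue inequalities (\cite{Kly}, \cite{BS}), which we prove in the form that we need.

\begin{lemma}
\label{lem:schubert}
Let $y_i\in\ft_+$, $\eta_i\in\ft$ and $k_i\in K$. Put $A_i=\Ad(k_i)y_i$, and suppose that $E=\Ad(k_i)\eta_i$ does not depend on $i$. Assume that $\fg[E>0,A_i=0]=0$ for all $i$, and that the subspaces $\fg[E>0,A_i<0]$ are linearly independent. Then
\[
\sum_{i=1}^n(\eta_i,z_i)\ge0\qquad\text{for all } z\in\Gamma_n(G).
\]
\end{lemma}

\begin{proof}
Let $P$ be the parabolic subgroup with Lie algebra $\fp=\fg[E\ge0]$, and put $\fu=\fg[E>0]$. Define the moment map on $G/P$ by $\mu(kP)=\Ad(k)E$ for $k\in K$. Let $B^-$ be the Borel subgroup attached to the negative roots, with Lie algebra $\fb^-$ and nilradical $\fn^-$. Consider the Schubert cells
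\[
C_i=B^-k_i^{-1}P/P.
\]
We have
\begin{equation}
\label{eq:cell_bound}
(z,\mu(p))\le(z,\eta_i)\qquad\text{for all } z\in\ft_+,\ p\in\overline{C_i}.
\end{equation}
Indeed, identify $\ft$ with its dual and write $\eta_i=\sum_jc_jw\varpi_j$, where $w\in W$, $c_j>0$, and the $\varpi_j$ are distinct fundamental weights. A point $p\in G/P$ determines a line in each of the corresponding fundamental representations. If $v_j$ is a unit vector in that line, then $(z,\mu(p))=\sum_jc_j\langle zv_j,v_j\rangle$. For $p\in\overline{C_i}$, every weight occurring in $v_j$ is $w\varpi_j$ minus a sum of positive roots. This proves \eqref{eq:cell_bound}.

Each translate $k_iC_i$ passes through the base point of $G/P$. The form $(\ ,\ )$ identifies the cotangent space there with $\fu$, and the conormal space of $k_iC_i$ with $\fu\cap\Ad(k_i)\fn^-$. By hypothesis, a root $\alpha$ with $\alpha(\eta_i)>0$ has $\alpha(y_i)\ne0$. Such a root is therefore negative exactly when $\alpha(y_i)<0$. So the conormal space is $\fg[E>0,A_i<0]$, and the $k_iC_i$ meet transversally at the base point.

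The set of $(g_i)\in G^n$ with $\bigcap_ig_i\overline{C_i}\ne\varnothing$ is Zariski closed, because $G/P$ is projective. By transversality it contains an analytic neighborhood of $(k_i)$. Hence it is all of $G^n$.

Given $z\in\Gamma_n(G)$, choose $g_i\in K$ with $\sum_i\Ad(g_i)z_i=0$, and then choose $p\in\bigcap_ig_i\overline{C_i}$. By \eqref{eq:cell_bound},
\[
0=\sum_i(\Ad(g_i)z_i,\mu(p))=\sum_i(z_i,\mu(g_i^{-1}p))\le\sum_i(z_i,\eta_i).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:sufficiency}}

We have $\Gamma_n(H)\subset\Gamma_n(G)$, and $\pi$ is the identity on $\fs$. So we only need $\pi(\Gamma_n(G))\subset\Gamma_n(H)$.

First we check that $\pi(\ft_+)\subset\fs_+$. Let $z\in\ft_+$, let $x$ be interior to $\fs_+$, and let $\alpha\in\Phi_H$ be positive. Since $\sigma_G(s_\alpha x)=x$, Lemma \ref{lem:calculus}(1) gives $(z,s_\alpha x)\le(z,x)$. We may replace $z$ by $\pi z$ on both sides, and this yields $\alpha(\pi z)\ge0$.

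Now let $F$ be a regular facet of $\Gamma_n(H)$ with normal $(\eta_i)$. Choose $y$, $E$ and the $A_i$ as in Proposition \ref{p:direct_sum}. A weight of $\fg$ which is positive on $\eta_i$ is a nonzero multiple of a root of $H$, so it does not vanish on $y_i$. Hence $\fg[E>0,A_i=0]=0$. Proposition \ref{p:direct_sum} with $V=\fg$ supplies the other hypothesis of Lemma \ref{lem:schubert}. For $z\in\Gamma_n(G)$ we obtain
\[
\sum_i(\eta_i,\pi z_i)=\sum_i(\eta_i,z_i)\ge0.
\]
So $\pi z\in\fs_+^n$ satisfies the inequality of every regular facet, and $\pi z\in\Gamma_n(H)$. \qed

\section{Splitting the defect by root length}
\label{sec:defect}

This section proves Proposition \ref{p:direct_sum}, and so completes the proof of Theorem \ref{t:main}. The group $G$ plays no role here. Throughout, $H$ is any semisimple group, with an invariant form which is positive definite on Hermitian elements.

Fix a regular facet $F$ with normal $(\eta_i)$, and a point $y\in F$ interior to $\fs_+^n$. Choose $k_i\in K_H$ such that the elements $A_i=\Ad(k_i)y_i$ have sum zero. Put $f_i(B)=(\eta_i,\sigma_H(B))$, and consider the real vector space
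\[
Z=\Big\{(B_1,\dots,B_n): B_i\in\fh\text{ is Hermitian and }\sum_iB_i=0\Big\}.
\]
By \eqref{eq:facet}, the function $f=\sum_if_i(B_i)$ is nonnegative on $Z$. It vanishes at $(A_i)$, and it is smooth there by Lemma \ref{lem:calculus}(2).

\subsection{First variation}

\begin{lemma}
\label{lem:first_variation}
The element $E=\Ad(k_i)\eta_i$ does not depend on $i$. In particular, it commutes with every $A_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:calculus}(2), the gradient of $f_i$ at $A_i$ is $\Ad(k_i)\eta_i$. Since $f$ has a minimum at $(A_i)$, the tuple of these gradients is orthogonal to $Z$. So its entries are equal.
\end{proof}

\begin{definition}
The \textit{defect} of a root-graded representation $V$ is
\[
d(V)=\sum_{i=1}^n\dim V[E>0,A_i<0]-\dim V[E>0].
\]
The \textit{defect} of a $W_H$-orbit $\cO\subset\Phi_H$ is
\[
d(\cO)=\sum_{i=1}^n\#\{\alpha\in\cO:\alpha(\eta_i)>0,\ \alpha(y_i)<0\}-\#\{\alpha\in\cO:\alpha(\eta_1)>0\}.
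\]
\end{definition}

For $\alpha\in\cO$, the number $m_\cO(V)=\sum_{c>0}\dim V_{c\alpha}$ depends only on $\cO$. The pair $(A_i,E)$ is conjugate to $(y_i,\eta_i)$, and signs are unchanged when a root is replaced by a positive multiple. Counting weights therefore gives
\begin{equation}
\label{eq:additivity}
d(V)=\sum_\cO m_\cO(V)\,d(\cO).
\end{equation}

\begin{lemma}
\label{lem:lower_bound}
If $V$ is root-graded, then the subspaces $V[E>0,A_i<0]$ span $V[E>0]$. Hence $d(V)\ge0$, with equality if and only if their sum is direct.
\end{lemma}

\begin{proof}
No nonzero weight of $V$ vanishes on $y_i$, so $V[E>0,A_i=0]=0$. Let $v\in V[E>0]$ be orthogonal to all the subspaces in question. Then $v\in V[E>0,A_i>0]$ for every $i$. Since $\sum_i\langle A_iv,v\rangle=0$, we get $v=0$.
\end{proof}

\subsection{Second variation}

The next lemma could be extracted from the description of the facets in \cite{BS} and \cite{BK06}. We give a direct proof.

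\begin{lemma}
\label{lem:upper_bound}
The adjoint representation satisfies $d(\fh)\le0$.
\end{lemma}

\begin{proof}
Let $X_i\in\Lie K_H$ satisfy $\sum_i[X_i,A_i]=0$. Put $B_i(t)=\Ad(e^{tX_i})A_i$ and
\[
R(t)=\sum_iB_i(t)=\frac{t^2}{2}\sum_i[X_i,[X_i,A_i]]+O(t^3).
\]
The tuple $(B_1(t)-R(t),B_2(t),\dots,B_n(t))$ lies in $Z$. We have $f_i(B_i(t))=f_i(A_i)$, and the gradient of $f_1$ at $B_1(t)$ is $E+O(t)$. So the value of $f$ on this tuple is $-(E,R(t))+O(t^3)$. As $f\ge0$, invariance of the form gives
\begin{equation}
\label{eq:hessian}
\sum_i([X_i,E],[X_i,A_i])\ge0.
\end{equation}

Fix $c>0$ and put $\fv=\fh[E=c]$. This space is stable under each $A_i$. Let $v_1,\dots,v_n\in\fv$ satisfy
\begin{equation}
\label{eq:constraint}
\sum_i[A_i,v_i]=0,
\end{equation}
and take $X_i=v_i-v_i^*$. Then
\[
[X_i,E]=-c(v_i+v_i^*),\qquad[X_i,A_i]=-[A_i,v_i]-[A_i,v_i]^*.
\]
In particular $\sum_i[X_i,A_i]=0$. Since $(\fv,\fv)=0$, inequality \eqref{eq:hessian} becomes
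\[
2c\sum_i\langle[A_i,v_i],v_i\rangle\ge0.
\]
Thus the Hermitian form $\sum_i\langle[A_i,v_i],v_i\rangle$ on $\fv^n$ is nonnegative on the subspace \eqref{eq:constraint}, whose codimension is at most $\dim\fv$. The same form is negative definite on $\prod_i\fv[A_i<0]$. Therefore
\[
\sum_i\dim\fv[A_i<0]\le\dim\fv.
\]
Summing over $c$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p:direct_sum}}

We claim that $d(\cO)\ge0$ for every orbit $\cO$. There are two cases.

\begin{itemize}
\item Suppose $\cO$ is the set of short roots of a simple factor. Let $V$ be the quasi-minuscule representation of that factor. Then $d(\cO)=d(V)\ge0$ by \eqref{eq:additivity} and Lemma \ref{lem:lower_bound}.
\item Suppose $\cO$ is the set of long roots of a factor with two root lengths. By Theorem \ref{t:KLM}, $F$ is also a regular facet of $\Gamma_n(H^\vee)$, with the same normal and the same point $y$. The orbit $\cO$ is a positive multiple of an orbit $\cO^\vee$ of short roots of $H^\vee$, so $d(\cO)=d(\cO^\vee)$ by definition. The first case, applied to $H^\vee$, gives $d(\cO^\vee)\ge0$.
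\end{itemize}

On the other hand, \eqref{eq:additivity} and Lemma \ref{lem:upper_bound} give
\[
\sum_\cO d(\cO)=d(\fh)\le0.
\]
So every $d(\cO)$ vanishes. By \eqref{eq:additivity}, $d(V)=0$ for every root-graded $V$, and Lemma \ref{lem:lower_bound} gives the required direct sum. \qed

\section{Folds in type \texorpdfstring{$E$}{E}}
\label{sec:folds}

We now prove Theorem \ref{t:schuster}. Let $G$ be simply connected of type $E_6$, $E_7$ or $E_8$. We identify $\ft$ with its dual, and scale the form so that roots have squared length $2$. An element $x\in\fs_+$ is a fold exactly when
\begin{equation}
\label{eq:fold}
Wx\cap\fs=W_Hx.
\end{equation}

The fixed groups of inner automorphisms which are semisimple are obtained by deleting one node from the extended Dynkin diagram \cite{BdS}. Apart from $G$ itself, they are the following.
\[
\begin{array}{c|l}
G & M\\ \hline
E_6 & A_5A_1,\ A_2A_2A_2\\
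E_7 & D_6A_1,\ A_7,\ A_5A_2,\ A_3A_3A_1\\
E_8 & E_7A_1,\ D_8,\ A_8,\ E_6A_2,\ A_7A_1,\ D_5A_3,\ A_4A_4,\ A_5A_2A_1
\end{array}
\]
Let $H$ be a simple factor of $M$. Then $\Phi_H\subset\Phi$, and a root outside $\Phi_H$ pairs with each root of $H$ to $0$ or $\pm1$. So $\fg/\fh$ is a sum of trivial and minuscule representations of $H$. The same holds for any subgroup given by a subsystem of $\Phi$.

\subsection{The true cases}

\begin{lemma}
\label{lem:reduction}
Let $H'\subset H$ be a nontrivial semisimple subgroup for which $\fg$ is root-graded, with $K\cap H'$ maximal compact. If every fold of $H$ lies in $\Lie H'$, then Conjecture \ref{conj:schuster} holds for $H$.
\end{lemma}

\begin{proof}
Let $x$ be a tuple of folds with $\phi(x)\in\Gamma_n(G)$. By Theorem \ref{t:main} for $H'\subset G$, some $(K\cap H')$-conjugates of the $x_i$ have sum zero. Hence $x\in\Gamma_n(H)$. The reverse implication holds for every subgroup.
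\end{proof}

\begin{proposition}
\label{p:true_cases}
Outside the four cases of Theorem \ref{t:schuster}, Conjecture \ref{conj:schuster} holds for $H$.
\end{proposition}

\begin{proof}
We go through the table.

\textit{The case $H=G$, or $H$ of type $A_1$.} Here $\fg$ is root-graded, and we take $H'=H$ in Lemma \ref{lem:reduction}.

\textit{The cases $A_2$, $A_3$, $A_4$, $A_5\subset E_7$ and $E_6\subset E_8$.} Some element of $W$ acts on $\fs$ by $-1$. In $E_7$ and $E_8$ this is because $-1\in W$. In $E_6$ it is because every subsystem $A_2$ lies in a subsystem $D_4$. By \eqref{eq:fold}, a fold satisfies $x=\sigma_H(-x)$. So it lies in the Lie algebra of the subgroup $H'$ fixed by the diagram automorphism of $H$. This subgroup is isogenous to $\SO_3$, $\Sp_4$, $\SO_5$, $\Sp_6$ or $F_4$ respectively.

The chamber of $H'$ lies in that of $H$, so $\fh$ is root-graded for $H'$ by Lemma \ref{lem:linear}. It remains to check $\fg/\fh$.
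\begin{itemize}
\item For $\SO_3$ there is nothing to check.
\item For $\Sp_4$ and $\SO_5$, the nonzero weights on the exterior powers of the standard representation are among $\pm e_1$, $\pm e_2$ and $\pm e_1\pm e_2$.
\item For $A_5\subset A_5A_2\subset E_7$, the nontrivial summands of $\fg/\fh$ are $\wedge^2\CC^6$ and its dual. Their nonzero weights for $\Sp_6$ are short roots.
\item The minuscule representations of $E_6$ restrict to $F_4$ as the sum of the trivial and the quasi-minuscule representation.
\end{itemize}
So Lemma \ref{lem:reduction} applies.

\textit{The case $D_5\subset E_8$.} Let $x=(x_1,\dots,x_5)$ be a fold, in the usual coordinates. As above $x=\sigma_H(-x)$, so $x_5=0$. Thus $x$ is a dominant element for the standard subsystem $D_4\subset D_5$. Every automorphism of this $D_4$ is induced by $W$, and indeed already by the Weyl group of $E_6\supset D_5$.

Let $x'$ be the image of $x$ under a diagram automorphism of $D_4$. By \eqref{eq:fold},
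\[
x=\sigma_H(x')=(x_1',x_2',x_3',|x_4'|,0),
\]
so $x_1'-x_2'=x_1-x_2$. Hence the three outer simple roots of $D_4$ take the same value on $x$. This means that $x$ lies in the Lie algebra of $H'=G_2\subset D_4$. Under $D_4$, the algebra $\fg$ is a sum of adjoint, eight-dimensional and trivial representations. So its nonzero weights for $G_2$ are roots, and Lemma \ref{lem:reduction} applies.

\textit{The cases $A_7$, $A_8$ and $D_8$.} We show that the only fold is $0$. The factor $A_7$ of $A_7A_1\subset E_8$ lies in a subsystem $E_7$, and a fold for $E_8$ is a fold for $E_7$. So we may assume $\fs=\ft$.

Let $x\ne0$ be a fold, with stabilizer $W_x$. Then \eqref{eq:fold} gives $W=W_HW_x$. The group $W_x$ fixes a $W$-conjugate $\varpi$ of a fundamental weight. Therefore
\[
W\varpi=W_H\varpi\subset\varpi+\ZZ\Phi_H.
\]
Some root is a difference of two elements of $W\varpi$, and hence so is every root. It follows that $\ZZ\Phi=\ZZ\Phi_H$. This is false, since the index is $2$ or $3$.
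\end{proof}

\subsection{The false cases}

\begin{proposition}
\label{p:false_cases}
In each of the four cases of Theorem \ref{t:schuster}, there is a tuple $y$ of folds with $\phi(y)\in\Gamma_n(G)$ and $y\notin\Gamma_n(H)$.
\end{proposition}

\begin{proof}
Since $0$ is a fold, it suffices to treat $n=3$. In the first three cases $\fs=\beta^\perp$ for a root $\beta$, and $\Phi_H=\Phi\cap\fs$. The equality $\Phi_H=\Phi\cap\fs$ also holds for $A_5\subset E_8$, because the lattice $A_5$ has squarefree determinant and so has no proper integral overlattice.

Fix a subsystem $\{\pm e_a\pm e_b:1\le a<b\le4\}\subset\Phi$ of type $D_4$, and put
\begin{align*}
p_1&=e_1+e_3, & p_2&=e_1+e_4, & p_3&=-(2e_1+e_3+e_4),\\
\beta_1&=e_1-e_3, & \beta_2&=e_1-e_4, & \beta_3&=e_3-e_4.
\end{align*}
Then $p_1+p_2+p_3=0$ and $(p_i,\beta_i)=0$. Let $\fa=\ft$ in the first three cases, and let $\fa$ be the span of $e_1,\dots,e_4$ in the fourth. Put $\fa_i=\fa\cap\beta_i^\perp$.

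There are $w_i\in W$ with $w_i\fa_i\subset\fs$. In the first three cases we take $w_i\beta_i=\beta$. In the fourth, $\fa_i$ is spanned by three orthogonal roots, and $A_5$ contains three orthogonal roots. The group $W(E_8)$ is transitive on such triples, since the successive orthogonal complements $E_7$ and $D_6$ are irreducible.

Call $x\in\fa_i$ \textit{generic} if it lies in no proper rational subspace of $\fa_i$. We claim that $\sigma_H(w_ix)$ is then a fold. Suppose that $w\in W$ and $ww_ix\in\fs$. By genericity $ww_i\fa_i\subset\fs$.
\begin{itemize}
\item In the first three cases this forces $w\beta=\pm\beta$. So $w$ or $ws_\beta$ fixes $\beta$, and therefore lies in $W_H$. Both act in the same way on $\fs$.
\item In the fourth case, $w$ carries the three orthogonal roots spanning $w_i\fa_i$ to three orthogonal roots of $A_5$. The group $W_H=S_6$ is transitive on ordered triples of orthogonal roots. So $w$ agrees on $w_i\fa_i$ with an element of $W_H$.
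\end{itemize}
In either case $ww_ix\in W_Hw_ix$, which proves the claim.

Consider the vector space
\[
L=\{(x_1,x_2,x_3)\in\fa_1\times\fa_2\times\fa_3:x_1+x_2+x_3=0\}.
\]
The $\fa_i$ are distinct hyperplanes of $\fa$, so $L$ surjects onto each of them. Hence the points of $L$ with three generic entries are dense in $L$. For such a point, $y_i=\sigma_H(w_ix_i)$ defines a triple of folds with $\phi(y)\in\Gamma_3(G)$.

Suppose that all these triples belong to $\Gamma_3(H)$. Since $\Gamma_3(H)$ is closed and $(p_1,p_2,p_3)\in L$, the triple $(\sigma_H(w_ip_i))_i$ also belongs to $\Gamma_3(H)$. Put $h=-w_3p_3$. The elements $w_1p_1$ and $w_2p_2$ are roots of $H$, so $h$ is a sum of two $K_H$-conjugates of roots of $H$. Lemma \ref{lem:calculus}(1) then gives
\[
6=(h,h)\le2\max_{\alpha\in\Phi_H}(h,\alpha).
\]
We reach a contradiction by showing that $(h,\alpha)\le2$ for all $\alpha\in\Phi_H$.

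In the first three cases, the identity $-p_3+\beta_3=2p_1$ gives $(h,\alpha)=2(w_3p_1,\alpha)$. The root $w_3p_1$ is not orthogonal to $\beta$, so it differs from $\alpha$, and $(w_3p_1,\alpha)\le1$. In the fourth case we use
\[
-p_3=(e_1+e_2)+(e_1-e_2)+(e_3+e_4).
\]
This shows that $h$ is a sum of three orthogonal roots of $A_5$. So $h$ is a permutation of $(1,1,1,-1,-1,-1)$, and again $(h,\alpha)\le2$.
\end{proof}

\section{Recovering the known sub-eigencones}
\label{sec:recovering}

Condition (1) of Theorem \ref{t:main} can be read off from a branching rule. We record what it gives.

\begin{itemize}
\item Let $H$ be the fixed group of a diagram automorphism. Then $\fs_+$ is the fixed part of $\ft_+$, so Lemma \ref{lem:linear} applies. This recovers the comparison of eigencones in \cite{BK10}, \cite{Bra} and \cite{Lee}.
\item Every subgroup of type $A_1$ induces a sub-eigencone, and so does the diagonal $\SL_m\subset\SL_{km}$.
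\item Let $H$ be $\Sp_{2m}$, $\SO_{2m+1}$ or $G_2$. Let $V$ be a nontrivial sum of copies of the standard and the trivial representation. Then $V\otimes V^*$ is root-graded. So $H$ induces a sub-eigencone in every simple group between $H$ and $\SL(V)$. This includes the classical cases of \cite[Theorem 1.1]{Sch} and the projections of \cite[Theorem 1.4]{Sch}.
\item The usual subgroups $G_2\subset F_4\subset E_6\subset E_7\subset E_8$ give root-gradings of $F_4$, $E_6$, $E_7$, $E_8$ by $G_2$, and of $E_6$, $E_7$, $E_8$ by $F_4$. The centralizer $\Sp_6$ of $G_2$ gives one of $E_7$. The pair $G_2\subset F_4$ is the last case of \cite[Theorem 1.1]{Sch}.
\end{itemize}

When $\fs$ is a maximal split subspace of a real form of $\fg$ with restricted Weyl group $W_H$, strong functoriality can also be deduced from the theorem of O'Shea--Sjamaar \cite{OS} together with \cite{KLM1} and \cite{KLM2}.

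The retraction has the following meaning for representations. Write $V_G(\lambda)$ for the irreducible representation of highest weight $\lambda$.

\begin{corollary}
Suppose that $\fg$ is root-graded and $\fs_+\subset\ft_+$. If $\bigotimes_iV_G(\lambda_i)$ has a nonzero $G$-invariant, then $\bigotimes_iV_H(N\lambda_i|_{\fs})$ has a nonzero $H$-invariant for some $N\ge1$.
\end{corollary}

\begin{proof}
Identify weights with elements of the Cartan subspaces by means of $(\ ,\ )$. Restriction of weights becomes the orthogonal projection. By \cite[Theorem 3.1]{Kum}, a tuple of dominant weights lies in the eigencone if and only if the tensor product attached to some positive multiple of it has a nonzero invariant. Now apply Proposition \ref{p:sufficiency}.
\end{proof}

\begin{remark}
Strong functoriality alone is weaker than the conditions of Theorem \ref{t:main}, and we do not classify the subgroups which have it. For an example, embed $\SL_3$ in $\SL_7$ by $\CC^3\oplus\CC^3\oplus\CC$. The weights of $\CC^3$ occur in $\mathfrak{sl}_7$, so condition (1) fails.

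For $x=(a\ge b\ge c)$, the first, fourth and seventh entries of $\phi(x)$ are $a$, $b$ and $c$. Weyl's inequalities for $\SL_m$ read
\[
\sum_iz_{i,1+c_i}\ge0\ge\sum_iz_{i,m-c_i}\qquad\text{whenever } c_i\ge0\text{ and }\sum_ic_i=m-1.
\]
For $m=3$ they define the eigencone \cite{Kly}. Multiplying the $c_i$ by $3$ turns them into inequalities for $m=7$. So this subgroup is strongly functorial.
\end{remark}

\appendix

\section{Derivatives of eigenvalues}

The facts below are classical. The last one is Lidskii's inequality, in the form due to Berezin--Gelfand \cite{BG}. We include the short proofs. They apply to any semisimple group, and we write $\sigma=\sigma_G$.

\begin{lemma}
\label{lem:calculus}
Let $A,B\in\fg$ be Hermitian, let $\eta\in\ft$, and put $f(A)=(\eta,\sigma(A))$.
\begin{enumerate}
\item We have $(A,B)\le(\sigma(A),\sigma(B))$.
\item If $A=\Ad(k)y$ with $k\in K$ and $y$ interior to $\ft_+$, then $f$ is smooth near $A$, and its gradient at $A$ is $\Ad(k)\eta$.
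\item We have $f(A+B)-f(A)\le(\sigma(\eta),\sigma(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $A'$ in the $K$-orbit of $A$ maximizing $(A',B)$. Differentiating gives $[A',B]=0$, so we may assume $A',B\in\ft$. Comparing $A'$ with $s_\alpha A'$ gives $\alpha(A')\alpha(B)\ge0$ for all roots $\alpha$. So $A'$ and $B$ lie in a common closed chamber, and $(A',B)=(\sigma(A),\sigma(B))$.

For (2), we may take $k=1$. The tangent space to the $K$-orbit of $y$ is the orthogonal complement of $\ft$. So the map $(k',y')\mapsto\Ad(k')y'$ is a submersion at $(1,y)$, and $\sigma$ is smooth near $y$. The function $f$ is constant on the orbit, and it equals $(\eta,\cdot)$ on $\ft$ near $y$. Hence its gradient is $\eta$.

For (3), we may assume by continuity that $A$ is regular. Then $A+tB$ is regular for all but finitely many $t$. At the regular values, (2) and (1) bound the derivative of $f(A+tB)$ by $(\sigma(\eta),\sigma(B))$. Integrating over $[0,1]$ gives the result.
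\end{proof}

\end{document}
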